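\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathrm M}
\newcommand{\Sq}{\mathrm S^{\tau,\rho}}
\newcommand{\G}{\mathrm G}
\newcommand{\A}{\mathcal A_{\mathcal S}}
\newcommand{\PM}{\mathsf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nat}[1]{\langle #1\rangle^{\natural}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Two-sided sparse bounds for the intrinsic square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

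\begin{abstract}
Di Plinio recently dominated Wilson's intrinsic square function by a sparse square function built on percentile oscillations, when the polynomial order is less than the smoothness plus one and the percentile level is small. We prove the domination at every order and at every level in $(0,1)$, for distributions, and for test functions with vanishing mean and any positive excess of decay. At positive orders, we choose the sparse collection so that the estimate reverses: the sparse square function is pointwise bounded by a percentile maximal function of the intrinsic one. The two therefore have equivalent distribution functions. An analogous result holds for the grand maximal function. Examples show that the ranges of the parameters are optimal, and that the collection in the earlier theorem does not satisfy the converse.
\end{abstract}
\maketitle

\section{Introduction}
A sparse bound replaces an operator by a simpler positive one, and one may ask how much is lost in the exchange. We study this question for the intrinsic square function of Wilson \cite{Wi}. Its usual sparse bounds, which go back to Lerner \cite{Le}, involve averages of $|f|$ and forget the cancellation of $f$. Conde-Alonso, Lorist and Rey \cite{CLR} replaced the averages by percentiles of localized maximal functions, and treated in this way martingale square functions and Calder\'on--Zygmund operators. Di Plinio \cite{DP1} modified their coefficients by subtracting a polynomial of degree less than $m$. In \cite{DP2} he showed that the resulting \emph{percentile oscillations} control the intrinsic square function $\mathrm S^\tau$ of smoothness $\tau$:
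\begin{equation}\label{e:intro}
\mathrm S^\tau f\lesssim\A f:=\Big(\sum_{S\in\mathcal S}\big[\nat{f}_{m,S}\big]^2\ind_S\Big)^{\frac12}
\end{equation}
for a sparse collection $\mathcal S$ depending on $f$. There $f\in L^2(\R^d)$ has compact support, the percentile level $r$ is below a small threshold $r_0$, and $\tau>m-1$. A variant with $\tau>m-2$ is given in \cite[Remark 4.5]{DP2}. The right hand side of \eqref{e:intro} is then compared with the grand maximal function in $L^p(w)$, with constants that grow with $p$ and with $[w]_{A_\infty}$.

Theorem \ref{t:square} improves on this in two directions. First, \eqref{e:intro} holds for all $m\geq0$, all $\tau>0$ and all $0<r<1$, and for every distribution vanishing at infinity. Thus medians, and even lower percentiles, may serve as coefficients. By contrast, the classical local oscillations \cite{Str} vanish on all indicator functions once $r\geq\frac12$. Second, and this is the main point, for $m\geq1$ the collection can be chosen so that
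\[
\mathrm S^\tau f\lesssim\A f\lesssim\mathcal P_s(\mathrm S^\tau f)
\]
at every point, where $\mathcal P_s$ is the dyadic percentile maximal operator at any level $s<r$. This operator enlarges the measure of a level set by a factor of at most $1/s$. Hence $\A f$ and $\mathrm S^\tau f$ have equivalent distribution functions, and their $L^p$ norms are comparable uniformly in $1\leq p\leq\infty$. The collection of \cite{DP2} does not have this property, see Remark \ref{r:common}. The closest two-sided results that we know concern maximal functions, namely the principal cubes of a nonnegative function and the sparse characterization of the martingale $H^1$ norm in \cite[Theorem B and Section 1]{CLR}.

The proof has three ingredients. The first is a stopping principle, Proposition \ref{p:stop}, which selects a cube only when the cubes already selected above it no longer suffice. This gives an upper bound for the sparse sum, which is not part of the principles in \cite{LLO,DP1}. The second is a version of Marchaud's inequality \cite{Ma}. Together with Wilson's reduction to compactly supported test functions, it removes the polynomial order and the tails before any stopping takes place, so that the balayage of \cite{DP2} is not needed. The third is a pair of $L^2$ estimates on trees of cubes. These are intrinsic versions of the sawtooth estimates of Calder\'on and Stein for the area integral, see \cite[Chapter VII]{St} and \cite{FS}. One of them adapts the Calder\'on--Zygmund decomposition of \cite[Proposition 4.3]{DP2}. We do not address the results of \cite{DP2} on Calder\'on--Zygmund operators.

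\section{Main results}
\subsection{Notation}
Fix $\tau,\rho>0$ and an integer $m\geq0$, and put $\tau_1:=\min\{1,\tau\}$. The constants in $\lesssim$ and $\sim$ depend only on $d,\tau,\rho,m$ and on fixed bump functions; subscripts indicate any further dependence. Cubes are half-open, $\D$ is the standard dyadic grid, and $\D(Q)$ consists of the dyadic subcubes of $Q$. We write $R^{(k)}$ for the $k$-th ancestor of $R\in\D$, and $\widehat R:=R^{(1)}$. A collection is $\eta$-sparse if its cubes $S$ contain pairwise disjoint measurable sets of measure at least $\eta|S|$. The Hardy--Littlewood maximal operator is $\M$, and $[w]_{A_\infty}:=\sup_Qw(Q)^{-1}\int_Q\M(w\ind_Q)$.

For a cube $B$, let $\varphi_B:=|B|^{-1}\varphi((\cdot-c(B))/\ell(B))$. The class $\Phi^{\tau,\rho}(B)$ consists of the $\varphi_B$ for which $\varphi\in C_c^\infty(\R^d)$ and
\begin{equation}\label{e:class}
|\partial^\beta\varphi(x)|+\frac{|\partial^\beta\varphi(x+y)-\partial^\beta\varphi(x)|}{|y|^{\tau-\lfloor\tau\rfloor}}\leq(1+|x|)^{-d-\tau-\rho}
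\end{equation}
whenever $|\beta|\leq\lfloor\tau\rfloor$, $x\in\R^d$ and $0<|y|\leq1$. Let $\mathcal B(B)$ be the set of elements of $\Phi^{\tau,1}(B)$ supported in the interior of $B$. We denote by $\varphi(f)$ the pairing of $\varphi$ with a distribution $f$, and set
\[
\|f\|_B:=\sup_{\varphi\in\mathcal B(B)}|\varphi(f)|,\qquad
\M^\tau_Bf(x):=\sup_{x\in B'\subseteq B}\|f\|_{B'},\qquad \M^\tau:=\M^\tau_{\R^d},
\]
where $B'$ ranges over cubes. We say that $f$ \emph{vanishes at infinity} if
\[
\lim_{L\to\infty}L^{-d}\big|\{x\in[-L,L]^d:\M^\tau f(x)>t\}\big|=0\qquad\text{for every }t>0.
\]
This holds if $f\in L^p(\R^d)$ with $1\leq p<\infty$, since $\M^\tau f\leq\M f$. It also holds if $\M^\tau f\in L^p(w)$ for some $0<p<\infty$ and $w\in A_\infty$.

Let $\mathbb P^{m-1}$ be the space of polynomials of degree less than $m$, and let $\PM^m_B$ be the averaged Taylor polynomial of \cite{DP1,DP2}, with $\PM_B^0=0$. We use only that it is a projection onto $\mathbb P^{m-1}$ of the form
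\begin{equation}\label{e:proj}
\PM^m_Bf(x)=\sum_{|\beta|<m}\theta^\beta_B(f)\Big(\frac{x-c(B)}{\ell(B)}\Big)^\beta,
\end{equation}
with fixed $\theta^\beta\in C_c^\infty((-\frac12,\frac12)^d)$. For $0<r<1$, put
\[
g^{*,Q}(r):=\inf\{t>0:|\{x\in Q:|g(x)|>t\}|\leq r|Q|\}.
\]
The percentile oscillation of order $m$ and level $r$ is
\[
\nat{f}_{m,Q}:=\big(\M^\tau_{3Q}[f-\PM^m_{3Q}f]\big)^{*,Q}(r).
\]
With $\A f$ as in \eqref{e:intro}, we also set
\[
\mathcal N_mf:=\sup_{Q\in\D}\nat{f}_{m,Q}\ind_Q,\qquad \mathcal P_sg:=\sup_{Q\in\D}g^{*,Q}(s)\ind_Q .
\]

\subsection{The intrinsic square function}
Define
\[
\Sq f:=\Big(\sum_{R\in\D}\alpha_R(f)^2\ind_R\Big)^{\frac12},\qquad
\alpha_R(f):=\sup_{\varphi\in\Phi^{\tau,\rho}(R),\ \int\varphi=0}|\varphi(f)|.
\]
The square function $\mathrm S^\tau$ of \cite{DP2} has $\rho=1$ and requires vanishing moments up to order $\lfloor\tau\rfloor$, but its test functions need not lie in $C_c^\infty$. For $f\in L^2(\R^d)$, we have $\mathrm S^\tau f\lesssim\mathrm S^{\tau,1}f$: truncate the test function, mollify it, and correct its mean by a small multiple of a bump. The reverse inequality follows from \eqref{e:dual} and \eqref{e:SG} below, with $m=\lfloor\tau\rfloor+1$. Likewise, a slight dilation followed by a mollification shows that our $\M^\tau_Bf$ is pointwise comparable with that of \cite{DP2}. All the statements below therefore apply to the objects of that paper.

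\begin{theorem}\label{t:square}
Let $\tau,\rho>0$, $m\geq0$, $0<r<1$ and $0<\eta<1-r$. For every distribution $f$ vanishing at infinity, there is an $\eta$-sparse collection $\mathcal S\subseteq\D$ such that, everywhere on $\R^d$,
\begin{align}
\Sq f&\lesssim\Big(\log\frac{e}{1-r-\eta}\Big)^{\frac12}\A f,\label{e:lower}\\
\A f&\lesssim\Sq f+\mathcal N_mf.\label{e:upper}
\end{align}
If $m\geq1$, the same collection satisfies, for every $0<s<r$,
\begin{equation}\label{e:converse}
\A f\lesssim(r-s)^{-\frac12}\,\mathcal P_s(\Sq f).
\end{equation}
\end{theorem}

The estimate \eqref{e:lower} fails for $\rho=0$, and it fails if the coefficients are computed with any smoothness larger than $\tau$, see Remark \ref{r:tails}. For $m\geq1$ it also fails at the level $r=1$, where the percentile becomes an essential infimum, see Remark \ref{r:level}.

\begin{corollary}\label{c:dist}
Let $m\geq1$, and let $f$ and $\mathcal S$ be as in Theorem \ref{t:square}, with $\eta=\frac{1-r}2$. There is $C\lesssim_r1$ such that, for all $t>0$,
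\[
|\{\Sq f>Ct\}|\leq|\{\A f>t\}|\leq\tfrac2r\,|\{\Sq f>t/C\}|.
\]
In particular, $\|\A f\|_p\sim_r\|\Sq f\|_p$ uniformly in $1\leq p\leq\infty$. For $0<p<\infty$, $1<q<\infty$ and $w\in A_q$,
\[
\|\Sq f\|_{L^p(w)}\lesssim_r\|\A f\|_{L^p(w)}\lesssim_r\big((2/r)^q[w]_{A_q}\big)^{\frac1p}\|\Sq f\|_{L^p(w)}.
\]
\end{corollary}

\begin{corollary}\label{c:weighted}
Let $m\geq0$, $0<r<1$, $0<p<\infty$ and $w\in A_\infty$. If $f$ vanishes at infinity, then
\begin{align}
\|\Sq f\|_{L^p(w)}&\lesssim_{p,r}[w]_{A_\infty}^{1/2}\|\mathcal N_mf\|_{L^p(w)},\label{e:wN}\\
\|\Sq f\|_{L^p(w)}&\lesssim_p[w]_{A_\infty}^{1/2}\|\M^\tau f\|_{L^p(w)}.\label{e:wM}
\end{align}
Both constants are $O(\sqrt p)$ as $p\to\infty$.
\end{corollary}

For $\tau>m-1$ and $r\leq r_0$, the bound \eqref{e:wN} is in \cite{DP2}, with $\mathcal N_m$ defined over all cubes. Combined with \cite[Lemma 5.2]{DP2}, it gives \eqref{e:wM} with an additional factor $C^{q/p}[w]_{A_q}^{1/p}$, which we remove. The model for \eqref{e:wM} is the good-$\lambda$ inequality of Murai and Uchiyama \cite{MU} for harmonic functions. The exponent $\frac12$ is optimal by the example in \cite[Remark 5.3]{DP2}.

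\subsection{The grand maximal function}
The main theorem of \cite{DP2} also contains a linear sparse bound for $\M^\tau f$. This bound has a two-sided form as well.

\begin{theorem}\label{t:max}
Let $\tau>0$, $m\geq0$ and $0<r<1$. For every distribution $f$ vanishing at infinity, there is a $(1-r)$-sparse collection $\mathcal S'\subseteq\D$ such that, everywhere on $\R^d$,
\[
\M^\tau f\lesssim\sum_{S\in\mathcal S'}\nat{f}_{m,S}\ind_S\lesssim\mathcal P_r(\M^\tau f).
\]
\end{theorem}

Sparseness is equivalent to the Carleson packing condition \cite[Lemma 6.3]{LN}, so $\mathcal S\cup\mathcal S'$ is sparse. This one collection dominates both $\Sq f$ and $\M^\tau f$, which is the statement of \cite{DP2} without its restrictions. For the converse estimates the two collections must be kept apart, see Remark \ref{r:common}.

\section{A stopping principle}
Every cube of $\D$ lies in one of the $2^d$ coordinate quadrants. Let $\mathcal G$ be the set of dyadic cubes in one quadrant, and let $Q_n\in\mathcal G$ be the cube of sidelength $2^n$ with a vertex at the origin.

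\begin{proposition}\label{p:stop}
Let $0<\eta<1$. For $R\in\mathcal G$, let $u_R\in[0,\infty)$ and $\lambda_R\in[0,\infty]$, with $u_{Q_n}+\lambda_{Q_n}\to0$ as $n\to\infty$. Suppose that for every $Q\in\mathcal G$ the set
\[
E_Q:=\bigcup\{R\in\D(Q):u_R>u_{\widehat Q}+\lambda_Q\}
\]
has measure at most $(1-\eta)|Q|$. Then there is an $\eta$-sparse collection $\mathcal S\subseteq\mathcal G$ such that, everywhere,
\begin{equation}\label{e:stop}
\sup_{R\in\mathcal G}u_R\ind_R\leq\sum_{S\in\mathcal S}\lambda_S\ind_S\leq\sup_{R\in\mathcal G}u_R\ind_R+\sup_{S\in\mathcal S}\lambda_S\ind_S .
\end{equation}
\end{proposition}
\begin{proof}
Since $E_Q\neq Q$, we have $u_Q\leq u_{\widehat Q}+\lambda_Q$ for all $Q$. Fix $n$ and set $v_n(Q_{n+1}):=u_{Q_{n+1}}$. Define $\mathcal S_n\subseteq\D(Q_n)$ and the numbers $v_n(R)$, $R\in\D(Q_n)$, from the top down by
\[
R\in\mathcal S_n\iff u_R>v_n(\widehat R),\qquad
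v_n(R):=\begin{cases}v_n(\widehat R)+\lambda_R,&R\in\mathcal S_n,\\ v_n(\widehat R),&R\notin\mathcal S_n.\end{cases}
\]
Thus $v_n(R)$ is $u_{Q_{n+1}}$ plus the sum of $\lambda_S$ over the cubes $S\in\mathcal S_n$ containing $R$. We claim that
\begin{enumerate}
\item[(i)] $u_R\leq v_n(R)$ for all $R$;
\item[(ii)] $v_n(S)\leq u_S+\lambda_S$ for $S\in\mathcal S_n$;
\item[(iii)] $L\subseteq E_S$ whenever $L,S\in\mathcal S_n$ and $L\subsetneq S$.
\end{enumerate}
Property (i) is immediate if $R\notin\mathcal S_n$. Otherwise it follows by induction, since $u_R\leq u_{\widehat R}+\lambda_R\leq v_n(\widehat R)+\lambda_R$. Property (ii) follows from the selection rule. For (iii), use (i) to get
\[
u_L>v_n(\widehat L)\geq v_n(S)=v_n(\widehat S)+\lambda_S\geq u_{\widehat S}+\lambda_S .
\]

As $\mathcal G$ is countable, there is a subsequence along which each cube either belongs to $\mathcal S_n$ for all large $n$, or belongs to no $\mathcal S_n$ with $n$ large. Let $\mathcal S$ consist of the cubes of the first kind. Property (iii) passes to $\mathcal S$. Hence the sets $S\setminus E_S$ are pairwise disjoint, and $\mathcal S$ is $\eta$-sparse.

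Take finitely many cubes of $\mathcal S$ containing a given point, and let $S$ be the smallest. They all belong to some $\mathcal S_n$, so their coefficients add up to at most $v_n(S)\leq u_S+\lambda_S$. This proves the second inequality in \eqref{e:stop}.

For the first, let $R\subseteq Q_j$ and $n>j$. The number $v_n(Q_{j+1})$ equals either $u_{Q_{n+1}}$, or $v_n(Q_i)$ for some $Q_i\in\mathcal S_n$ with $i>j$. By (i) and (ii),
\[
u_R\leq\sup_{i>j}(u_{Q_i}+\lambda_{Q_i})+\sum_{S\in\mathcal S_n,\ R\subseteq S\subseteq Q_j}\lambda_S .
\]
Let $n\to\infty$ along the subsequence, and then let $j\to\infty$.
\end{proof}

\section{Local coefficients}
This section replaces $\Sq$ by a square function without tails, of any prescribed positive order. We begin with some elementary facts. Rescaling of the test functions and \eqref{e:proj} give
\begin{gather}
\|g\|_B\leq\|g\|_{L^\infty(B)},\qquad \|f\|_B\lesssim\Big(\frac{\ell(B')}{\ell(B)}\Big)^{d+\tau}\|f\|_{B'}\quad\text{if }B\subseteq B',\label{e:scale}\\
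\|\PM^m_Bf\|_{L^\infty(B)}+\ell(B)\|\nabla\PM^m_Bf\|_{L^\infty(B)}\lesssim\|f\|_B.\label{e:Pbound}
\end{gather}
If $x\in Q\in\D$ and $x\in B\subseteq3Q$, then $B\subseteq3R$ for some $R\in\D(Q)$ with $x\in R$ and $\ell(R)\leq2\ell(B)$. Therefore
\begin{equation}\label{e:dyadic}
\sup_{R\in\D(Q)}\|f\|_{3R}\ind_R\leq\M^\tau_{3Q}f\lesssim\sup_{R\in\D(Q)}\|f\|_{3R}\ind_R\qquad\text{on }Q,
\end{equation}
and similarly $\M^\tau f\sim\sup_{R\in\D}\|f\|_{3R}\ind_R$.

The \emph{local coefficients} of $f$ are $\mu^m_R(f):=\|f-\PM^m_{3R}f\|_{3R}$. They satisfy
\begin{equation}\label{e:dual}
\mu^m_R(f)\sim\inf_{\pi\in\mathbb P^{m-1}}\|f-\pi\|_{3R}\sim\sup_{\varphi\in\mathcal B(3R),\ \varphi\perp\mathbb P^{m-1}}|\varphi(f)|.
\end{equation}
Indeed, the three quantities are listed in decreasing order. Moreover, for $\varphi\in\mathcal B(3R)$, \eqref{e:proj} shows that $\varphi(f-\PM^m_{3R}f)=\widetilde\varphi(f)$, where $\widetilde\varphi\in C\mathcal B(3R)$ annihilates $\mathbb P^{m-1}$. In particular, $\mu^m_R\lesssim\mu^n_R$ when $m\geq n$.

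Since $\M^\tau_{3Q}h\geq\|h\|_{3Q}$ on $Q$ for every $h$, \eqref{e:scale} and \eqref{e:Pbound} also give
\begin{equation}\label{e:elem}
\mu^m_Q(f)\leq\nat{f}_{m,Q}\lesssim(\M^\tau f)^{*,Q}(r),\qquad\|f\|_{3Q}\leq(\M^\tau f)^{*,Q}(r).
\end{equation}
If $f$ vanishes at infinity, all these quantities tend to zero along the ancestors of any dyadic cube. Then $\|f\|_B<\infty$ for every cube $B$, and we assume this of all the distributions below. Finally, set
\[
\G^mf:=\Big(\sum_{R\in\D}\mu^m_R(f)^2\ind_R\Big)^{\frac12},\qquad
\G^m_Qf:=\Big(\sum_{R\in\D(Q)}\mu^m_R(f)^2\ind_R\Big)^{\frac12}.
\]

\begin{lemma}\label{l:marchaud}
Let $m\geq1$, $n\geq0$ and $R\in\D$. Then
\begin{gather}
\mu^1_R(f)\lesssim\sum_{k=0}^n2^{-k}\mu^m_{R^{(k)}}(f)+2^{-n}\|f\|_{3R^{(n)}},\label{e:marchaud}\\
\mu^1_R(f)\lesssim\alpha_R(f)\lesssim\sum_{k\geq0}2^{-k\rho}\mu^1_{R^{(k)}}(f).\label{e:tails}
\end{gather}
Consequently, if $f$ vanishes at infinity, then everywhere
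\begin{equation}\label{e:SG}
\Sq f\sim\G^1f\sim\G^mf .
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi_k:=\PM^m_{3R^{(k)}}f$, so that $\pi_{k-1}-\pi_k=\PM^m_{3R^{(k-1)}}(f-\pi_k)$. By \eqref{e:scale} and \eqref{e:Pbound}, on $3R$ we have
\[
\ell(R)|\nabla(\pi_{k-1}-\pi_k)|\lesssim2^{-k}\mu^m_{R^{(k)}}(f),\qquad
\ell(R)|\nabla\pi_n|\lesssim2^{-n}\|f\|_{3R^{(n)}}.
\]
Summing these bounds gives \eqref{e:marchaud}, because
\[
\mu^1_R(f)\lesssim\|f-\pi_0(c(R))\|_{3R}\lesssim\mu^m_R(f)+\ell(R)\|\nabla\pi_0\|_{L^\infty(3R)}.
\]

The first inequality in \eqref{e:tails} follows from \eqref{e:dual}. For the second, let $\varphi\in\Phi^{\tau,\rho}(R)$ have mean zero. Let $\chi_k$, $k\geq0$, be rescalings of a fixed cutoff, equal to one on $2^kR$ and supported in the interior of $2^{k+1}R\subseteq3R^{(k)}$. Put $\chi_{-1}:=0$ and $\varphi_k:=(\chi_k-\chi_{k-1})\varphi$. Then $\varphi$ is the finite sum of the $\varphi_k$. In coordinates where $R$ has sidelength one, \eqref{e:class} bounds the $C^\tau$ norm of $\varphi_k$ by $C2^{-k(d+\tau+\rho)}$. Rescaling to $3R^{(k)}$ costs a factor $C2^{k(d+\tau)}$. Hence
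\[
\varphi_k\in C2^{-k\rho}\mathcal B(3R^{(k)}),\qquad\|\varphi_k\|_1\lesssim2^{-k(\tau+\rho)}.
\]
The constants $c_k:=\PM^1_{3R^{(k)}}f$ satisfy $|c_k-c_{k-1}|\lesssim\mu^1_{R^{(k)}}(f)$. Therefore
\begin{align*}
|\varphi(f)|=|\varphi(f-c_0)|&\leq\sum_{k\geq0}\big(|\varphi_k(f-c_k)|+|c_k-c_0|\,\|\varphi_k\|_1\big)\\
&\lesssim\sum_{k\geq0}2^{-k\rho}\mu^1_{R^{(k)}}(f).
\end{align*}

To obtain \eqref{e:SG}, let $n\to\infty$ in \eqref{e:marchaud}, recall that $\mu^m_R\lesssim\mu^1_R$, and apply Young's inequality on $\ell^2(\mathbb Z)$ along the chain of dyadic cubes containing a given point.
\end{proof}

\section{Sparse domination and its converse}
A \emph{tree} with top $Q\in\D$ is a collection $\T\subseteq\D(Q)$ containing $Q$, and containing all the ancestors in $\D(Q)$ of each of its elements. The next two lemmas compare the maximal function and the square function on a tree.

\begin{lemma}\label{l:direct}
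For every tree $\T$ with top $Q$ and every $h$,
\[
\sum_{R\in\T}|R|\,\mu^1_R(h)^2\lesssim|Q|\sup_{R\in\T}\|h\|_{3R}^2 .
\]
\end{lemma}
\begin{proof}
We first recall the $L^2$ bound of Wilson, in the form
\begin{equation}\label{e:bessel}
\sum_{R\in\D}|R|\,\mu^1_R(g)^2\lesssim\|g\|_2^2 .
\end{equation}
Let $\varphi^R\in\mathcal B(3R)$, $R\in\D$, have mean zero. If $\ell(R')\leq\ell(R)$, the inner product $\langle\varphi^R,\varphi^{R'}\rangle$ is $O(|R|^{-1}(\ell(R')/\ell(R))^{\tau_1})$, and it vanishes unless $3R$ meets $3R'$. Thus $\sum_{R'\in\D}|R'|\,|\langle\varphi^R,\varphi^{R'}\rangle|\lesssim1$ for each $R$. Schur's test and \eqref{e:dual} give \eqref{e:bessel}.

We may assume that $\T$ is finite, that $\ell(Q)=1$, and that $\|h\|_{3R}\leq1$ for $R\in\T$. As $\mu^1_R(h)\lesssim1$ on $\T$, it suffices to sum over $\T':=\{R\in\T:\ell(R)\leq\frac18\}$.

\emph{A partition adapted to the tree.} We measure distances in the maximum norm and use the function
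\[
D(x):=\min_{R\in\T}\big(\ell(R)+\operatorname{dist}(x,R)\big)
\]
of David and Semmes \cite{DS}. It is $1$-Lipschitz and has a positive lower bound. The maximal dyadic cubes $W$ with $4\ell(W)\leq\inf_WD$ form a partition of $\R^d$, and they satisfy
\[
3\ell(W)\leq D\leq11\ell(W)\qquad\text{on }3W.
\]
So the cubes $3W$ have bounded overlap, and any two that meet have comparable size. Hence there is a smooth partition of unity $\{\chi_W\}$, with $\chi_W\geq0$ supported in the interior of $2W$, $|\partial^\beta\chi_W|\lesssim_\beta\ell(W)^{-|\beta|}$ and $\int\chi_W\sim|W|$.

Write $W\prec R$ if $R\in\T'$ and $2W$ meets $3R$. Let $\mathcal W$ be the set of those $W$ with $W\prec R$ for some $R$. If $W\prec R$ and $y\in2W\cap3R$, then $3\ell(W)\leq D(y)\leq2\ell(R)\leq\frac14$. In particular,
\begin{equation}\label{e:WR}
\ell(W)\leq\ell(R),\qquad2W\subseteq7R .
\end{equation}
A cube of $\T$ attaining the minimum in $D(y)$ has an ancestor $R_1$ with $2D(y)\leq\ell(R_1)<4D(y)\leq1$. Then $R_1\in\T$, $2W\subseteq3R_1$ and $\ell(R_1)\sim\ell(W)$. By \eqref{e:scale}, we conclude that $\|h\|_{2W}\lesssim1$ for all $W\in\mathcal W$.

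\emph{Decomposition.} For $W\in\mathcal W$, let $c_W:=\chi_W(h)/\int\chi_W$, so that $|c_W|\lesssim1$. The function $g:=\sum_{W\in\mathcal W}c_W\chi_W$ satisfies $|g|\lesssim\ind_{7Q}$. Let $R\in\T'$, and let $\varphi\in\mathcal B(3R)$ have mean zero. Since $\chi_W(h-c_W)=0$,
\[
\varphi(h)=\varphi(g)+\sum_{W\prec R}\big([\varphi-\varphi(c(W))]\chi_W\big)(h-c_W).
\]
By \eqref{e:WR} and the regularity of $\varphi$,
\[
[\varphi-\varphi(c(W))]\chi_W\in C\Big(\frac{\ell(W)}{\ell(R)}\Big)^{d+\tau_1}\mathcal B(2W).
\]
It follows that
\[
\mu^1_R(h)\lesssim\mu^1_R(g)+\eps_R,\qquad \eps_R:=\sum_{W\prec R}\Big(\frac{\ell(W)}{\ell(R)}\Big)^{d+\tau_1}.
\]
The cubes $W\prec R$ are disjoint and lie in $7R$, so $\eps_R\lesssim1$. For a fixed $W$, there are boundedly many $R$ of each sidelength with $W\prec R$. Thus
\[
\sum_{R\in\T'}|R|\eps_R^2\lesssim\sum_{R\in\T'}|R|\eps_R=\sum_{W\in\mathcal W}|W|\sum_{R:\,W\prec R}\Big(\frac{\ell(W)}{\ell(R)}\Big)^{\tau_1}\lesssim|7Q|.
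\]
The contribution of $\mu^1_R(g)$ is controlled by \eqref{e:bessel}.
\end{proof}

\begin{lemma}\label{l:reverse}
Let $m\geq1$. For every tree $\T$ with top $Q$ and every $f$,
\[
\int_Q\sup_{R\in\T}\|f-\PM^m_{3Q}f\|_{3R}^2\ind_R\lesssim\sum_{R\in\T}|R|\,\mu^m_R(f)^2 .
\]
\end{lemma}
\begin{proof}
Assume that $\T$ is finite and $\ell(Q)=1$, and call the right hand side $\Sigma$. Put $h:=f-\PM^m_{3Q}f$, so that $\mu^m_R(h)=\mu^m_R(f)$ and $\|h\|_{3Q}=\mu^m_Q(f)$. Apply \eqref{e:marchaud} to $h$ with $R^{(n)}=Q$. All the cubes that occur belong to $\T$ if $R$ does. Young's inequality along chains then gives
\begin{equation}\label{e:order1}
\|h\|_{3Q}^2+\sum_{R\in\T}|R|\,\mu^1_R(h)^2\lesssim\Sigma .
\end{equation}

\emph{Smooth averages.} Fix an even function $\zeta\in C_c^\infty((-\frac14,\frac14)^d)$ with integral one, and let $\phi:=\zeta*\zeta$. For $t>0$, write $\phi_t:=t^{-d}\phi(\cdot/t)$, and likewise for other functions. If $x\in R$, then $\phi_{\ell(R)}(x-\cdot)$ belongs to $C\mathcal B(3R)$ and has integral one. So $|\phi_{\ell(R)}*h(x)-\PM^1_{3R}h|\lesssim\mu^1_R(h)$, and
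\begin{equation}\label{e:avg}
\|h\|_{3R}\lesssim\mu^1_R(h)+|\phi_{\ell(R)}*h(x)|,\qquad x\in R.
\end{equation}
The functions $\psi^i:=\partial_i\zeta$ and $\xi^i(x):=x_i\zeta(x)$ have mean zero, the latter because $\zeta$ is even. Since $-t\partial_t\zeta_t=\sum_i(\partial_i\xi^i)_t$, we have
\[
-t\partial_t\phi_t=2\sum_{i=1}^d\psi^i_t*\xi^i_t .
\]
Define
\[
\Omega:=\bigcup_{R\in\T}2R\times(\tfrac12\ell(R),\ell(R)],\qquad F^i(y,t):=\ind_\Omega(y,t)\,\xi^i_t*h(y).
\]
On the piece of $\Omega$ associated with $R$, the function $\xi^i_t(y-\cdot)$ lies in $C\mathcal B(3R)$ and has mean zero. There $|F^i|\lesssim\mu^1_R(h)$, and \eqref{e:order1} yields
\begin{equation}\label{e:F}
\iint|F^i(y,t)|^2\,\frac{\dd y\dd t}t\lesssim\Sigma .
\end{equation}
Let $x\in R\in\T$ and $\ell(R)<t\leq1$. The ancestor $R'$ of $R$ with $\frac12\ell(R')<t\leq\ell(R')$ belongs to $\T$, and $\psi^i_t(x-\cdot)$ is supported in $2R'$. Therefore
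\begin{equation}\label{e:repr}
\phi_{\ell(R)}*h(x)=\phi_1*h(x)+2\sum_{i=1}^d\int_{\ell(R)}^\infty\psi^i_t*F^i(\cdot,t)(x)\,\frac{\dd t}t .
\end{equation}

\emph{A maximal estimate.} Fix $i$ and drop it from the notation. For $v\geq0$, let $H^v:=\int_v^\infty\psi_t*F(\cdot,t)\frac{\dd t}t$. As $\int_0^\infty|\widehat\psi(tz)|^2\frac{\dd t}t\lesssim1$ for all $z\in\R^d$, Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{e:F} give $\|H^0\|_2^2\lesssim\Sigma$. For $v>0$,
\[
H^v=\zeta_v*H^0+\int_v^\infty(\psi_t-\zeta_v*\psi_t)*F(\cdot,t)\frac{\dd t}t-\int_0^v\zeta_v*\psi_t*F(\cdot,t)\frac{\dd t}t .
\]
In both integrals the kernel is supported in a ball of radius $C\max\{t,v\}$ about the origin, and it is bounded by $C\min\{t/v,v/t\}\max\{t,v\}^{-d}$. By the Cauchy--Schwarz inequality,
\[
\sup_{v>0}|H^v|\lesssim\M H^0+\Big(\int_0^\infty[\M F(\cdot,t)]^2\frac{\dd t}t\Big)^{\frac12}.
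\]
The $L^2$ bound for $\M$ now gives $\|\sup_v|H^v|\|_2^2\lesssim\Sigma$. Since $|\phi_1*h|\lesssim\|h\|_{3Q}$ on $Q$, the lemma follows from \eqref{e:order1}, \eqref{e:avg} and \eqref{e:repr}.
\end{proof}

We shall use the John--Nirenberg inequality for Carleson sequences. Suppose that $a_R\geq0$ and $\sum_{R\in\D(Q')}a_R|R|\leq K|Q'|$ for all $Q'\in\D(Q)$. Then
\begin{equation}\label{e:JN}
\Big|\Big\{\sum_{R\in\D(Q)}a_R\ind_R>t\Big\}\Big|\leq2^{1-\frac t{3K}}|Q|,\qquad t>0.
\end{equation}
Indeed, the maximal cubes $L$ with $\sum_{L\subseteq R\subseteq Q}a_R>2K$ cover at most half of $Q$, and for them this sum is at most $3K$. Iteration in the children of each $L$ gives \eqref{e:JN}.

The next proposition says that, for $m\geq1$, a percentile oscillation is a percentile of the local square function, up to an arbitrarily small change of level.

\begin{proposition}\label{p:local}
Let $m\geq0$, $m':=\max\{1,m\}$, $0<r<1$ and $Q\in\D$. Then
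\begin{equation}\label{e:loc1}
(\G^{m'}_Qf)^{*,Q}(r+\eps)\lesssim\Big(\log\frac e\eps\Big)^{\frac12}\nat{f}_{m,Q},\qquad0<\eps<1-r.
\end{equation}
If $m\geq1$, then
\begin{equation}\label{e:loc2}
\nat{f}_{m,Q}\lesssim(r-s)^{-\frac12}(\G^m_Qf)^{*,Q}(s),\qquad0<s<r.
\end{equation}
\end{proposition}
\begin{proof}
In each case we may assume that the right hand side is finite. Let $h:=f-\PM^m_{3Q}f$ and $\lambda:=\nat{f}_{m,Q}$. The set $E:=\{x\in Q:\M^\tau_{3Q}h(x)\leq\lambda\}$ satisfies $|Q\setminus E|\leq r|Q|$. The cubes of $\D(Q)$ that meet $E$ form a tree $\T$, and $\|h\|_{3R}\leq\lambda$ for $R\in\T$. For $Q'\in\D(Q)$, the collection $\T\cap\D(Q')$ is either empty or a tree with top $Q'$. Since $\mu^{m'}_R(f)=\mu^{m'}_R(h)\lesssim\mu^1_R(h)$, Lemma \ref{l:direct} gives
\[
\sum_{R\in\T\cap\D(Q')}|R|\,\mu^{m'}_R(f)^2\lesssim\lambda^2|Q'|.
\]
By \eqref{e:JN}, $\sum_{R\in\T}\mu^{m'}_R(f)^2\ind_R\lesssim\lambda^2\log\frac e\eps$ outside a set of measure at most $\eps|Q|$. On $E$ this sum equals $(\G^{m'}_Qf)^2$, which proves \eqref{e:loc1}.

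For \eqref{e:loc2}, let $\Lambda:=(\G^m_Qf)^{*,Q}(s)$ and $E':=\{x\in Q:\G^m_Qf(x)\leq\Lambda\}$, so that $|Q\setminus E'|\leq s|Q|$. Let $\T$ now be the tree of the cubes of $\D(Q)$ that meet $E'$. For each $R\in\T$, the sum of $\mu^m_{R'}(f)^2$ over $R\subseteq R'\subseteq Q$ is at most $\Lambda^2$. Hence $\sum_{R\in\T}\mu^m_R(f)^2\ind_R\leq\Lambda^2$ everywhere. By \eqref{e:dyadic} and Lemma \ref{l:reverse},
\[
\int_{E'}(\M^\tau_{3Q}h)^2\lesssim\Lambda^2|Q|.
\]
By Chebyshev's inequality, $\M^\tau_{3Q}h\lesssim(r-s)^{-1/2}\Lambda$ on $E'$, outside a set of measure at most $(r-s)|Q|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:square}}
We construct $\mathcal S$ in each quadrant separately. Let $m':=\max\{1,m\}$, $\eps:=1-r-\eta$ and
\[
u_R:=\sum_{k\geq0}\mu^{m'}_{R^{(k)}}(f)^2 .
\]
Then $\sup_Ru_R\ind_R=(\G^{m'}f)^2\sim(\Sq f)^2$ by \eqref{e:SG}. Within a quadrant, the numbers $u_R$ are either all finite or all infinite.

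Suppose first that they are finite. Let $\lambda_Q:=K[\nat{f}_{m,Q}]^2$, where $K:=C\log\frac e\eps$ and $C\geq1$ is the square of the constant in \eqref{e:loc1}. Then $u_{Q_n}\to0$, being the tail of a convergent series, and $\lambda_{Q_n}\to0$ by \eqref{e:elem}. If $R\in\D(Q)$ and $u_R>u_{\widehat Q}+\lambda_Q$, then $(\G^{m'}_Qf)^2>\lambda_Q$ on $R$. So \eqref{e:loc1} gives $|E_Q|\leq(r+\eps)|Q|=(1-\eta)|Q|$. Proposition \ref{p:stop} provides an $\eta$-sparse collection with
\[
(\G^{m'}f)^2\leq K(\A f)^2\leq(\G^{m'}f)^2+K(\mathcal N_mf)^2
\]
on the quadrant. This implies \eqref{e:lower} and \eqref{e:upper}.

Suppose now that the $u_R$ are infinite. Then $\sum_{n\geq0}[\nat{f}_{m,Q_n}]^2=\infty$ by \eqref{e:elem}. Choose an integer $J$ with $2^{-Jd}\leq1-\eta$, and a residue class modulo $J$ along which this series diverges. The corresponding cubes $Q_n$ form an $\eta$-sparse collection for which $\A f=\infty=\Sq f$ on the quadrant. Again \eqref{e:lower} and \eqref{e:upper} hold.

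Finally, let $m\geq1$. By \eqref{e:loc2}, $\mathcal N_mf\lesssim(r-s)^{-1/2}\mathcal P_s(\G^mf)$. Since $(\G^mf)^2\geq u_R$ on $R$, we also have $\G^mf\leq\mathcal P_s(\G^mf)$ everywhere. Thus \eqref{e:converse} follows from \eqref{e:upper} and \eqref{e:SG}. \qed

\subsection{Proof of Theorem \ref{t:max}}
Write $\pi_R:=\PM^m_{3R}f$ for $R\in\D$, and set
\[
u_R:=\mu^m_R(f)+\max_{L\in\D:\,\widehat L=R}\|\pi_L\|_{L^\infty(3L)} .
\]
By \eqref{e:scale} and \eqref{e:Pbound}, $u_R\lesssim\|f\|_{3R}\leq u_R+u_{\widehat R}$. Hence $\sup_Ru_R\ind_R\sim\M^\tau f$, and $u_{Q_n}\to0$.

Let $R\in\D(Q)$ and $h:=f-\pi_Q$. For a child $L$ of $R$ we have $\pi_L=\pi_Q+\PM^m_{3L}h$, and $\|\pi_Q\|_{L^\infty(3L)}\leq u_{\widehat Q}$ because $3L\subseteq3Q$. Also $\mu^m_R(f)\lesssim\|h\|_{3R}$. Therefore
\[
u_R\leq u_{\widehat Q}+C\|h\|_{3R}\leq u_{\widehat Q}+C\inf_R\M^\tau_{3Q}h .
\]
With $\lambda_Q:=C\nat{f}_{m,Q}$, this gives $|E_Q|\leq r|Q|$. Proposition \ref{p:stop}, applied in each quadrant with $\eta=1-r$, yields a collection $\mathcal S'$ such that
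\[
\M^\tau f\lesssim\sum_{S\in\mathcal S'}\nat{f}_{m,S}\ind_S\lesssim\sup_{R\in\D}\|f\|_{3R}\ind_R+\mathcal N_mf .
\]
Both terms on the right are $\lesssim\mathcal P_r(\M^\tau f)$ by \eqref{e:elem}. \qed

\section{Distributional and weighted bounds}
\begin{proof}[Proof of Corollary \ref{c:dist}]
We use the level set estimates for $\mathcal P_s$, as in \cite[Lemma 1.1]{CLR} and \cite[Lemma 5.2]{DP2}. Let $E:=\{|g|>t\}$. The set $\{\mathcal P_sg>t\}$ is the union of the dyadic cubes $Q$ with $|Q\cap E|>s|Q|$. By H\"older's inequality, each of them satisfies $w(Q)\leq s^{-q}[w]_{A_q}w(Q\cap E)$. Passing to the maximal cubes of finite subfamilies, we obtain
\[
|\{\mathcal P_sg>t\}|\leq s^{-1}|E|,\qquad w(\{\mathcal P_sg>t\})\leq s^{-q}[w]_{A_q}w(E).
\]
Now apply \eqref{e:lower}, and \eqref{e:converse} with $s=r/2$.
\end{proof}

Both estimates of Corollary \ref{c:weighted} follow from one application of the good-$\lambda$ method of Burkholder and Gundy \cite{BG}.

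\begin{lemma}\label{l:goodlambda}
Let $a_R\in[0,\infty)$ for $R\in\D$, and let $V\geq0$ be measurable. Suppose that
\[
\sum_{R\in\D(Q),\ R\cap\{V\leq t\}\neq\varnothing}a_R|R|\leq Kt|Q|,\qquad Q\in\D,\ t>0.
\]
Then, for $0<q<\infty$ and $w\in A_\infty$,
\[
\Big\|\sum_{R\in\D}a_R\ind_R\Big\|_{L^q(w)}\lesssim(2e)^{\frac1q}(1+q)K[w]_{A_\infty}\|V\|_{L^q(w)}.
\]
\end{lemma}
\begin{proof}
By monotone convergence, we may assume that $U:=\sum_Ra_R\ind_R$ is a finite sum. The sharp reverse H\"older inequality \cite[Theorem 2.3]{HP} implies that
\[
w(E)\leq2(|E|/|Q|)^{c/[w]_{A_\infty}}w(Q),\qquad E\subseteq Q,
\]
where $c>0$ depends only on $d$. Let $\delta:=(1+q)^{-1}$ and $\gamma,t>0$. The set $\{U>t\}$ is the disjoint union of the maximal cubes $Q$ with $\sum_{R\supseteq Q}a_R>t$. On each of them, $U\leq t+\sum_{R\in\D(Q)}a_R\ind_R$. Apply \eqref{e:JN} to the coefficients of the cubes that meet $\{V\leq\gamma t\}$. This gives
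\[
|\{x\in Q:U(x)>(1+\delta)t,\ V(x)\leq\gamma t\}|\leq2^{1-\frac\delta{3K\gamma}}|Q|.
\]
Choose $\gamma:=c'\delta/(K[w]_{A_\infty})$, with $c'$ a small dimensional constant. Then the $w$-measure of this set is at most $w(Q)/(2e)$, and so
\[
w(\{U>(1+\delta)t\})\leq\tfrac1{2e}w(\{U>t\})+w(\{V>\gamma t\}).
\]
Integrate against $qt^{q-1}\dd t$. Since $(1+\delta)^q\leq e$ and $\|U\|_{L^q(w)}<\infty$, we obtain $\|U\|_{L^q(w)}^q\leq2e\gamma^{-q}\|V\|_{L^q(w)}^q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:weighted}]
We may assume that the right hand sides are finite. We apply Lemma \ref{l:goodlambda} with $q=p/2$. For \eqref{e:wN}, take $\mathcal S$ from Theorem \ref{t:square} with $\eta=\frac{1-r}2$. Let $a_R:=[\nat{f}_{m,R}]^2$ for $R\in\mathcal S$, let $a_R:=0$ otherwise, and let $V:=(\mathcal N_mf)^2$. The hypothesis holds with $K=1/\eta$ by sparseness, and \eqref{e:lower} concludes the proof.

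For \eqref{e:wM}, take $a_R:=\mu^1_R(f)^2$ and $V:=(\M^\tau f)^2$. The cubes of $\D(Q)$ that meet $\{V\leq t\}$, if there are any, form a tree on which $\|f\|_{3R}^2\leq t$. So the hypothesis holds with $K\lesssim1$ by Lemma \ref{l:direct}, and \eqref{e:SG} concludes the proof.
\end{proof}

\section{Sharpness}
In this section sparse collections may consist of arbitrary cubes. Constants may depend on $r$, on the sparseness parameter and on the auxiliary functions. In a sparse collection, a point belongs to boundedly many cubes with sidelength in any interval $[2^k,2^{k+1})$. By translation and dilation invariance, \eqref{e:elem} and Proposition \ref{p:local} hold for arbitrary cubes.

\begin{remark}[Decay and smoothness]\label{r:tails}
Let $\sigma\geq\tau$, and let $f\in C_c^\infty(\R^d)$ be real and nonzero, with vanishing moments up to order $\lfloor\sigma\rfloor$. Taylor's formula gives $\M^\sigma f(x)\lesssim(1+|x|)^{-d-\sigma}$. By \eqref{e:elem}, the coefficient of a cube $S$, computed with smoothness $\sigma$, is $O((1+\ell(S))^{-d-\sigma})$. It vanishes unless $3S$ meets the support of $f$. Thus, for every sparse collection and all large $|x|$,
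\[
\A f(x)\lesssim|x|^{-d-\sigma}.
\]
On the other hand, let $\rho\geq0$, $x\in R\in\D$ and $1\leq\ell(R)\leq|x|$. Then a small fixed multiple of $(\ell(R)/|x|)^\rho|x|^{-d-\tau}f$ belongs to $\Phi^{\tau,\rho}(R)$. Testing $f$ against these functions gives
\[
\Sq f(x)\gtrsim|x|^{-d-\tau},\qquad\mathrm S^{\tau,0}f(x)\gtrsim|x|^{-d-\tau}\sqrt{\log|x|}.
\]
So \eqref{e:lower} fails if $\sigma>\tau$, and it fails if $\sigma=\tau$ and $\rho=0$.
\end{remark}

The remaining two remarks use a lacunary sum. Let $b\geq4$ be a power of two, let $\omega\in C_c^\infty(\R^d)$ equal one on $[-3,4]^d$, and set
\[
e_k(x):=\omega(x)\sin(2\pi b^kx_1),\qquad f_N:=e_1+\dots+e_N,\qquad N\geq2.
\]
For every cube $B$, with constants independent of $b$,
\begin{equation}\label{e:lac}
\operatorname{osc}_Be_k\lesssim b^k\ell(B),\qquad\|e_k\|_B\lesssim(b^k\min\{1,\ell(B)\})^{-\tau_1}.
\end{equation}
The second bound follows by translating by half a period. Suppose that $R\subseteq[-1,2]^d$ and $b^{-k}\leq\ell(R)<2b^{-k}$, where $1\leq k\leq N$. Then $3R$ contains a period cube of $e_k$, so $\mu^1_R(e_k)\gtrsim1$ by scaling. By \eqref{e:lac}, the other terms of $f_N$ contribute $O(b^{-\tau_1})$. We fix $b$ so large that
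\begin{equation}\label{e:laclower}
\mu^1_R(f_N)\gtrsim1\qquad\text{for all such }R,
\end{equation}
and from now on constants may depend on $b$. We have $\M^\tau f_N(x)\lesssim N(1+|x|)^{-d}$. Together with \eqref{e:lac}, this gives $\mu^1_R(f_N)\lesssim\min\{1,b^N\ell(R),N|R|^{-1}\}$ for all $R$. Hence, by \eqref{e:SG},
\begin{equation}\label{e:SfN}
\sqrt N\,\ind_{[0,1)^d}\lesssim\Sq f_N\lesssim\sqrt N .
\end{equation}

\begin{remark}[The level $r=1$]\label{r:level}
Let $m\geq1$, and replace the percentile in the definition of $\nat{f}_{m,Q}$ by the essential infimum over $Q$. We claim that the resulting coefficients of $f_N$ are bounded uniformly in $Q$ and $N$.

Let $n\geq0$ be the least integer with $b^{-n}<\ell(Q)$, and choose $z$ in the interior of $Q$ with $z_1\in b^{-n}\mathbb Z$. The terms $e_k$ with $k\leq n$ have total oscillation $O(1)$ on $3Q$. The terms with $k>n$ vanish on the hyperplane $x_1=z_1$. So, if $x\in B$ and $|x_1-z_1|\leq b^{-N}$, they satisfy $\|e_k\|_B\lesssim b^{k-N}+b^k\ell(B)$. Combining this with \eqref{e:lac} gives $\sum_{n<k\leq N}\|e_k\|_B\lesssim1$. Thus, for some constant $c$, we have $\M^\tau_{3Q}(f_N-c)\lesssim1$ on a subset of $Q$ of positive measure. The claim follows from \eqref{e:Pbound}.

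The coefficients are also $O(N|Q|^{-1})$. Therefore $\int_{[0,1)^d}(\A f_N)^2\lesssim\log N$ for every sparse collection. In view of \eqref{e:SfN}, the domination \eqref{e:lower} cannot hold with any constant.
\end{remark}

\begin{remark}[Two collections are needed]\label{r:common}
Let $m=1$ and $\lambda_S:=\nat{f_N}_{1,S}$. Suppose that $\mathcal S$ is sparse and that $\M^\tau f_N\lesssim\sum_{S\in\mathcal S}\lambda_S\ind_S$ almost everywhere, as is the case for the collection of \cite{DP2}. We show that $\mathcal S$ violates \eqref{e:converse} for large $N$.

On the hyperplane $x_1=\frac1{b-1}$, all the sines in $f_N$ equal $\sin\frac{2\pi}{b-1}$. Since $|f_N|\lesssim\M^\tau f_N$, we get $\sum_{S\in\mathcal S}\lambda_S\ind_S(x)\gtrsim N$ for all $x$ in a subset of $[0,1)^d$ of positive measure. Fix such an $x$ and a number $K\geq1$, and consider the cubes $S\in\mathcal S$ with $x\in S$ and $\lambda_S\leq K$.

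Those with $\ell(S)<b^{-N}$ have $\lambda_S\lesssim b^N\ell(S)$, and contribute $O(1)$ to the sum. Those with $\ell(S)>1$ have $\lambda_S\lesssim\min\{K,N|S|^{-1}\}$, and contribute $O(K\log N)$. For the others, \eqref{e:loc1} and \eqref{e:laclower} give $\lambda_S^2\gtrsim\log(b^N\ell(S))$. So there are $O(K^2)$ of them, and they contribute $O(K^3)$. The cubes with $\lambda_S>K$ contribute at most $K^{-1}\A f_N(x)^2$. Altogether,
\[
N\lesssim K^3+K\log N+K^{-1}\A f_N(x)^2 .
\]
Taking for $K$ a small multiple of $N^{1/3}$, we obtain
\[
\|\A f_N\|_\infty\gtrsim N^{\frac23}\gtrsim N^{\frac16}\|\Sq f_N\|_\infty .
\]
For the collection of Theorem \ref{t:square}, these two norms are comparable.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BG} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970).
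\bibitem{CLR} J. M. Conde-Alonso, E. Lorist and G. Rey, \emph{Cancellative sparse domination}, arXiv:2603.08446 (2026).
\bibitem{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque \textbf{193} (1991).
\bibitem{DP1} F. Di Plinio, \emph{Sparse domination modulo polynomials}, arXiv:2610.09771 (2026).
\bibitem{DP2} F. Di Plinio, \emph{Percentile oscillations and the intrinsic square function}, arXiv:2611.01687 (2026).
\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972).
\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013).
\bibitem{Le} A. K. Lerner, \emph{Sharp weighted norm inequalities for Littlewood--Paley operators and singular integrals}, Adv. Math. \textbf{226} (2011).
\bibitem{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Operator-free sparse domination}, Forum Math. Sigma \textbf{10} (2022).
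\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019).
\bibitem{Ma} A. Marchaud, \emph{Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles}, J. Math. Pures Appl. \textbf{6} (1927).
\bibitem{MU} T. Murai and A. Uchiyama, \emph{Good $\lambda$ inequalities for the area integral and the nontangential maximal function}, Studia Math. \textbf{83} (1986).
\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.
\bibitem{Str} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979).
\bibitem{Wi} M. Wilson, \emph{The intrinsic square function}, Rev. Mat. Iberoam. \textbf{23} (2007).
\end{thebibliography}
\end{document}
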